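\documentclass[onecolumn,11pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{exam}{Example}
\newtheorem{rem}{Remark}

\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}

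\begin{document}

\title{The Dimension and Delay of Universal Asymmetric Lattice Codes and Optimality of Division Algebra Constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study space-time lattice codes for $n$ transmit and $m<n$ receive antennas that satisfy the approximate universality criterion of Tavildar and Viswanath in its non-vanishing form. Such codes achieve the optimal diversity-multiplexing gain trade-off (DMT) for every fading distribution. For $m\geq 2$ the known examples are all full dimensional.

We find the sharp trade-off between dimension and delay for these codes, for all $2\leq m<n$. A code of delay $T$ whose dimension $K$ is less than full must satisfy $K\geq 2mT+\gamma\sqrt{K}$. Here $\gamma=2\lfloor m(n-m)/2\rfloor$, except that $\gamma=\sqrt2$ in the $3\times2$ channel. The bound follows from a structure theorem, which we prove using Ratner's theorem on unipotent flows. We then build infinitely many division algebra codes that meet the bound with equality. Thus $m+\epsilon$ complex symbols per channel use are enough for universality, at the price of a delay of order $\epsilon^{-2}$, while at minimum delay not a single dimension can be saved.
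\end{abstract}

\section{Introduction}

The DMT \cite{ZT} of a space-time code depends on the fading statistics, which the designer seldom knows. Tavildar and Viswanath \cite{TV} called a code \emph{approximately universal} if it achieves the optimal DMT for all statistics at once. They characterized these codes by a lower bound on the product of the smallest singular values of the codeword differences. Elia \emph{et al.} \cite{EKPKL} showed that full dimensional lattices with the non-vanishing determinant (NVD) property meet this bound, and obtained such lattices from division algebras.

A full dimensional lattice in $M_{n\times T}(\C)$ carries $n$ complex symbols per channel use. A receiver with $m<n$ antennas observes only $m$, and the surplus makes decoding expensive. Elia and Jald\'en \cite{EJ} therefore asked for approximately universal lattices of reduced dimension. Ideally the lattice would be \emph{well fitting}, that is, of dimension $2mT$, like the Alamouti code \cite{Alamouti} with one receive antenna. Vehkalahti \cite{V13} and Vehkalahti and Luzzi \cite[Conjecture 1]{VL} wrote the criterion as a non-vanishing condition on the lattice. They conjectured that for $m<n=T$ a well fitting lattice can satisfy it only in the $2\times1$ channel. As far as we know, for $m\geq2$ it has been open whether any lattice of less than full dimension satisfies it, at any delay.

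In this paper we show that such lattices exist and determine what they cost in delay. Let $2\leq m<n$. We prove that a lattice which satisfies the non-vanishing criterion with $\kappa<n$ complex symbols per channel use has $\kappa>m$ and
\begin{equation}\label{main}
T\;\geq\;\frac{\gamma^2}{2}\,\frac{\kappa}{(\kappa-m)^2},
\qquad
\gamma=\begin{cases}\sqrt2 & \text{if } (n,m)=(3,2),\\ 2\lfloor m(n-m)/2\rfloor & \text{otherwise.}\end{cases}
\end{equation}
For every such $n$ and $m$ we construct codes with equality in \eqref{main} and $\kappa\to m$. Apart from the $3\times2$ channel, they are built from the quaternionic lattices studied in \cite{VHO,VL}. Used directly, those lattices are not DMT optimal for $m\geq2$ \cite{VL}. Used as outer codes, they turn out to give the shortest possible delay.

The main work is in the lower bound, where nothing is assumed about the origin of the lattice. We show that the criterion forces the span of the code, or of a subcode with the same $\kappa$, to consist of many repetitions of shorter linear dispersion codes. Unipotent flows have been used to study determinants on full lattices, see Kim and Oh \cite{KO}. In that setting a large group acts on the span of the lattice from the start, whereas here no group is given. We find one acting on certain limits of the lattice, as in the work of Shah \cite{Shah09} and Yang \cite{Yang} on expanding curves. The second receive antenna then lets us carry the information back to the original code. The constant $\gamma$ comes from characteristic classes of the Grassmannian.

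\subsection*{Organization of the paper}
Section II states the criterion for lattices of any dimension and delay. Section III gives a topological obstruction, which already implies the conjecture above. Section IV proves the structure theorem and the bound \eqref{main}. Section V constructs codes that attain it. Three lemmas are proved in the Appendix.

\section{Notation and preliminaries}

\subsection{Channel model and approximate universality}
We consider the channel $Y=\sqrt{\rho/n}\,HX+W$, where $X\in M_{n\times T}(\C)$ is the codeword, $W$ is white Gaussian noise and $H\in M_{m\times n}(\C)$ is known to the receiver only. We always assume $m<n$, and we write
$$f=\lfloor m(n-m)/2\rfloor .$$
A coding scheme is a family of codes $C(\rho)$ in which the average of $\norm{X}^2$ is at most $nT$, where $\norm{\cdot}$ is the Frobenius norm. Its multiplexing gain is $r$ if $|C(\rho)|=\rho^{rT+o(1)}$. Let $\lambda_1^2\leq\dots\leq\lambda_n^2$ be the eigenvalues of $XX^\dagger$, and set $\Delta_m(X)=\lambda_1^2\cdots\lambda_m^2$.

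\begin{thm}[\cite{TV}]\label{thm:TV}
A scheme of delay $T\geq n$ is approximately universal if and only if
$$\Delta_m(X-X')\geq |C(\rho)|^{-1/T}\rho^{-o(1)}$$
uniformly over distinct $X,X'\in C(\rho)$.
\end{thm}

Subspaces and dimensions are real unless stated otherwise. Elements of $\C^n$ and $\C^T$ are rows, and a complex linear map of $\C^T$ acts on a matrix row by row. A channel matrix with fewer than $m$ rows is padded with zeros. We write $A\asymp B$ when $A/B$ lies between two positive constants.

\subsection{Matrix lattices and the non-vanishing criterion}
Let $\LL\subset M_{n\times T}(\C)$ be a lattice of dimension $K>0$. Its \emph{symbol rate} is $\kappa=K/(2T)$, and it is \emph{full} if $\kappa=n$. Spherical shaping gives the scheme
$$C(\rho)=\{X/M : X\in\LL,\ \norm{X}\leq M\},\qquad M=\rho^{rT/K}.$$

\begin{definition}\label{def:universal}
The lattice $\LL$ is \emph{$m$-universal} if there is a $c>0$ such that $\Delta_m(X/M)\geq cM^{-K/T}$ whenever $X\in\LL$ and $0<\norm{X}\leq M$.
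\end{definition}

This is the criterion of Theorem \ref{thm:TV} with a constant in place of $\rho^{-o(1)}$. In particular the scheme of an $m$-universal lattice is approximately universal. For $K=2mT$ the definition reads $\inf_{X\neq0}\Delta_m(X)>0$, which is the condition of \cite[Corollary 1]{VL}.

We will use an equivalent form, which is familiar for NVD codes from \cite{OE}. Set
$$q_H(X)=\norm{X}^2+\norm{HX}^2,\qquad \delta(H)=\det(I+HH^\dagger).$$

\begin{lemma}\label{lem:equiv}
The lattice $\LL$ is $m$-universal if and only if there is a $c>0$ such that
\begin{equation}\label{U}
q_H(X)\geq c\,\delta(H)^{1/\kappa}\qquad\text{for all } H\in M_{m\times n}(\C),\ X\in\LL\setminus\{0\}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Definition \ref{def:universal} says that $M^{2m}/\Delta_m(X)\leq M^{2\kappa}/c$ for $M\geq\norm X$. Let $h_1\geq\dots\geq h_m$ be the singular values of $H$, and take $M^2=q_H(X)$. The mismatched eigenvalue bound $\norm{HX}^2\geq\sum h_i^2\lambda_i^2$ gives $(1+h_i^2)\lambda_i^2\leq M^2$ for each $i$. Hence $\delta(H)\leq M^{2m}/\Delta_m(X)$, and \eqref{U} follows.

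Conversely, \eqref{U} excludes $\lambda_1=0$, since $\delta(H)$ could then be made arbitrarily large with $HX=0$. Let the rows of $H$ be orthogonal left eigenvectors of $XX^\dagger$ for $\lambda_1^2,\dots,\lambda_m^2$, of lengths $M/\lambda_i$. Then $q_H(X)\leq(m+1)M^2$ and $\delta(H)\geq M^{2m}/\Delta_m(X)$, so \eqref{U} gives the required bound.
\end{IEEEproof}

\section{Transitive spaces and failure of the criterion for well fitting codes}

We first look at what the criterion demands of the span of a code.

\begin{definition}
A subspace $S\subset M_{n\times j}(\C)$ is \emph{$m$-transitive} if $HS=M_{m\times j}(\C)$ for every $H\in M_{m\times n}(\C)$ of rank $m$. Its \emph{excess} is $e=\dim S-2mj$. If moreover $S$ is invariant under a real unital subalgebra $\D\subset\End_\C(\C^j)$ isomorphic to $\R$, $\C$ or $\HH$, we call $S$ an \emph{inner code over $\D$}. We then write $d=\dim\D$ and $N=\dim_\D S$.
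\end{definition}

A matrix $Z$ is orthogonal to $HS$ exactly when $H^\dagger Z\in S^\perp$. So $S$ is $m$-transitive if and only if $S^\perp$ contains no non-zero matrix of rank at most $m$. It follows that an $m$-transitive space is $m'$-transitive for $m'\leq m$, and that it can be a proper subspace only if $j>m$.

\begin{lemma}\label{lem:trans}
If an approximately universal scheme with $r>0$ lies in a subspace $V\subset M_{n\times T}(\C)$, then $V$ is $m$-transitive.
\end{lemma}
\begin{IEEEproof}
Otherwise $\dim HV\leq 2mT-1$ for some $H$ with orthonormal rows. Half of the codewords have squared norm at most $2nT$. By the pigeonhole principle two of them satisfy $\norm{H(X-X')}=O(|C(\rho)|^{-1/(2mT-1)})$. Since $\lambda_m(X-X')\leq\norm{H(X-X')}$ and $2m/(2mT-1)>1/T$, this contradicts Theorem \ref{thm:TV}.
\end{IEEEproof}

The least dimension of a complex linear transitive space is given by a dimension count \cite{DMR}. That count is not available for real subspaces. We use Chern classes instead, as is traditional for spaces of matrices with rank conditions \cite{Westwick}. Let $\mathrm{Gr}$ be the Grassmannian of complex $m$-planes in $\C^n$. Let $\mathcal{T}$ be its tautological bundle, and let $x_1,\dots,x_m$ be the Chern roots of $\mathcal{T}^*$.

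\begin{lemma}\label{lem:chern}
Let $a,b\geq0$ be integers with $a+b\geq m$. Then $\prod_{i=1}^m(1+x_i)^{-a}(1-x_i)^{-b}$ has a non-zero component in $H^{2k}(\mathrm{Gr};\Q)$ for some $k\geq m(n-m)-1$. If $a=b$, then $k\geq2f$.
\end{lemma}

The proof is given in Appendix \ref{app:chern}.

\begin{proposition}\label{prop:excess}
Let $S\subset M_{n\times j}(\C)$ be $m$-transitive with excess $e$.
\begin{enumerate}
\item If $2j\geq m$, then $e\geq2f$.
\item If $m\geq2$ and $S$ is a proper subspace and an inner code over $\D$, then $e\geq\gamma\sqrt d$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
For each plane $P\in\mathrm{Gr}$, a matrix $X$ defines the map $u\mapsto uX$ from $P$ to $\C^j$. By transitivity this gives a surjection of real vector bundles from $\mathrm{Gr}\times S$ onto $\mathcal{Q}=\mathcal{T}^*\otimes_\C\C^j$. Its kernel $\mathcal F$ has rank $e$. The complexification of $\mathcal F$ has complex rank $e$, and its total Chern class is the class of Lemma \ref{lem:chern} with $a=b=j$. This proves 1), and also 2) for $\D=\R$.

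In the other cases choose $J\in\D$ with $J^2=-1$. Let $a$ and $b$ be the multiplicities of its eigenvalues $\ii$ and $-\ii$ on $\C^j$, so that $a+b=j>m$. With $J$ as the complex structure, $\mathcal Q\cong(\mathcal T^*)^a\oplus\mathcal T^b$. Hence $\mathcal F$ has complex rank $e/2$ and the total Chern class of Lemma \ref{lem:chern}. If $\D=\HH$, an element anticommuting with $J$ exchanges the eigenspaces, so $a=b$ and $e\geq4f\geq2\gamma$. If $\D=\C$, we get $e\geq2(m(n-m)-1)\geq\sqrt2\,\gamma$.
\end{IEEEproof}

Lemma \ref{lem:trans} and part 1) give the conjecture of \cite{V13,VL}, for every delay and also for non-linear codes.

\begin{corollary}\label{cor:conj}
An approximately universal scheme with $r>0$ and $T\geq n$ spans at least $2mT+2f$ dimensions. In particular it can be well fitting only if $(n,m)=(2,1)$.
\end{corollary}

\section{The dimension and delay of universal lattice codes}\label{sec:bound}

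The excess in Corollary \ref{cor:conj} does not grow with $T$. We now show that an $m$-universal lattice has to pay such an excess many times over. In this section $2\leq m<n$.

\subsection{Structure theorem and general lower bound}
Call an $m$-universal lattice of symbol rate $\kappa$ \emph{reducible} if, for some $0<T'<T$, it has a sublattice of dimension $2\kappa T'$ whose matrices have all their rows in one complex $T'$-dimensional subspace of $\C^T$. By Lemma \ref{lem:equiv} that sublattice is an $m$-universal lattice of delay $T'$. Hence every $m$-universal lattice contains an irreducible one with the same symbol rate.

\begin{thm}\label{thm:structure}
Let $\LL$ be an irreducible $m$-universal lattice and let $V$ be its span. There are inner codes $S_\alpha\subset M_{n\times j_\alpha}(\C)$ over algebras $\D_\alpha$ such that, after a change of basis in $\C^T$,
$$V=\bigoplus_\alpha S_\alpha^{\oplus k_\alpha},\qquad T=\sum_\alpha j_\alpha k_\alpha,\qquad k_\alpha\geq N_\alpha=\dim_{\D_\alpha}S_\alpha .$$
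The summands occupy disjoint blocks of columns.
\end{thm}

In words, each inner code is repeated at least as many times as it has symbols. Before proving this, we deduce the main bound.

\begin{thm}\label{thm:bound}
Let $2\leq m<n$, and let $\LL\subset M_{n\times T}(\C)$ be an $m$-universal lattice of dimension $K<2nT$. Then
$$K\geq2mT+\gamma\sqrt K.$$
Equivalently, $\kappa>m$ and \eqref{main} holds.
\end{thm}
\begin{IEEEproof}
The two forms are equivalent because $K=2\kappa T$. Passing to an irreducible sublattice keeps $\kappa$ and does not increase $T$, so we may apply Theorem \ref{thm:structure}. The rate $\kappa$ is a weighted mean of the numbers $\dim S_\alpha/(2j_\alpha)$. Hence one of the inner codes, with parameters $j,d,N,e$, has $\kappa'=dN/(2j)\leq\kappa<n$. It is a proper subspace, so $e=2j(\kappa'-m)\geq\gamma\sqrt d$ by Proposition \ref{prop:excess}. Therefore $\kappa\geq\kappa'>m$ and
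$$T\geq jN=\frac{2j^2\kappa'}{d}=\frac{e^2}{2d}\,\frac{\kappa'}{(\kappa'-m)^2}\geq\frac{\gamma^2}{2}\,\frac{\kappa}{(\kappa-m)^2},$$
since $x/(x-m)^2$ decreases for $x>m$.
\end{IEEEproof}

\begin{corollary}\label{cor:short}
For $2\leq m<n$, every $m$-universal lattice in $M_n(\C)$ has dimension $2n^2$. If $(n,m)\neq(3,2)$, every $m$-universal lattice of delay $T\leq2n$ is full.
\end{corollary}
\begin{IEEEproof}
If $\kappa<n$, then \eqref{main} gives $T>\gamma^2n/(2(n-m)^2)$. The right side equals $n$ for $(n,m)=(3,2)$. In all other cases $\gamma\geq2(n-m)$.
\end{IEEEproof}

\subsection{Limit lattices and unipotent flows}
Let $\LL$ be $m$-universal. Its span $V$ is $2$-transitive by Lemma \ref{lem:trans}, so the first two rows of $X\in V$ can be completed to a system of linear coordinates on $V$. Let $\pi:V\to\VV_0=\R^{K-2T}$ record all of these coordinates except the first row. For $s\in[0,1]$ put
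$$u_s=(1,s,0,\dots,0),\qquad V_s=\{X\in V:u_sX=0\}.$$
Then $\pi$ maps $V_s$ isomorphically onto $\VV_0$, and the inverse $\xi_s:\VV_0\to V_s$ is affine in $s$. For $s\neq s'$, $2$-transitivity gives
\begin{equation}\label{two}
u_{s'}V_s=\C^T,\qquad V=V_s+V_{s'}.
\end{equation}

Let $\VV=\VV_0\oplus\C^T$, and let $E(v,y)=(0,y)$ be the projection onto $\C^T$. The maps $a_t=\exp(t(E-1/\kappa))$ have determinant $1$. We describe the code as seen through the channel $e^tu_s$ by
$$g_{t,s}:V\to\VV,\qquad g_{t,s}X=e^{-t/\kappa}(\pi X,\,e^tu_sX),\qquad \Lambda_{t,s}=g_{t,s}\LL .$$
We have $g_{t,s}=a_tg_{0,s}$. Both $g_{t,s}$ and its inverse are affine in $s$, and all the $\Lambda_{t,s}$ have the same covolume. Uniformly for $t\geq0$ and $s\in[0,1]$,
\begin{equation}\label{compare}
\norm{g_{t,s}X}^2\asymp\delta(H)^{-1/\kappa}q_H(X),\qquad H=e^tu_s .
\end{equation}
By \eqref{U} and Mahler's criterion, these lattices stay in a compact set $\mathcal X$.

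Let $\mu_\tau$ be the distribution of $(s,\Lambda_{t,s})$ for $(t,s)$ uniform in $[0,\tau]\times[0,1]$. Let $\mu$ be a weak limit of $\mu_\tau$ along a sequence $\tau\to\infty$. It is a probability measure on $[0,1]\times\mathcal X$, invariant under $a_t$ acting on the lattice.

A bounded change in the channel acts on the limit lattices by a unipotent map. For $w\in\C^n$ define
$$\nu_s(w)(v,y)=(0,\,w\,\xi_s(v)),\qquad \fu_s=\{\nu_s(w):w\in\C^n\},\qquad U_s=1+\fu_s .$$
Then $[E,\nu_s(w)]=\nu_s(w)$, so $a_t$ normalizes the unipotent group $U_s$.

\begin{lemma}\label{lem:bounded}
If $(s,\Lambda)\in\supp\mu$, then the orbit $U_s\Lambda$ is relatively compact.
\end{lemma}
\begin{IEEEproof}
The point $(s,\Lambda)$ is a limit of points $(s_i,\Lambda_{t_i,s_i})$ with $t_i\to\infty$. A non-zero $(v,y)\in\Lambda$ is a limit of vectors $g_{t_i,s_i}X_i$ with $X_i\in\LL\setminus\{0\}$, and then $e^{-t_i/\kappa}X_i\to\xi_s(v)$. Apply \eqref{U} to $X_i$ with $H=e^{t_i}u_{s_i}+w$, and multiply by $e^{-2t_i/\kappa}$. In the limit,
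$$\norm{\xi_s(v)}^2+\norm{y+w\,\xi_s(v)}^2\geq c .$$
So the non-zero vectors of $(1+\nu_s(w))\Lambda$ are bounded away from $0$, uniformly in $w$.
\end{IEEEproof}

We use Ratner's orbit closure theorem, together with Shah's description of the closure.

\begin{thm}[{\cite{Ratner}, \cite[Proposition 3.2]{Shah91}}]\label{thm:ratner}
Let $\Lambda$ be a lattice spanning a real vector space $\VV$, and let $U\subset \mathrm{SL}(\VV)$ be a connected unipotent group. Let $\mathbf L$ be the smallest algebraic subgroup that contains $U$ and is defined over $\Q$ with respect to $\Lambda$, and let $L=\mathbf L(\R)^\circ$. Then the closure of $U\Lambda$ is $L\Lambda$, and the radical of $\mathbf L$ is a unipotent group defined over $\Q$.
\end{thm}

For $U=U_s$ we denote the Lie algebra of $L$ by $\fl(s,\Lambda)$. The next lemma says that the algebras attached to several different channels $u_s$ come from the same subalgebras of $\End(V)$.

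\begin{lemma}\label{lem:linear}
For every positive integer $p$ there are times $t_i\to\infty$, Lie algebras $\fm_i\subset\End(V)$, and $p$ sequences in $[0,1]$ with distinct limits, with the following property. For each of these sequences $s_i\to s$ there is a lattice $\Lambda$ such that $(s,\Lambda)\in\supp\mu$, the algebra $\fl=\fl(s,\Lambda)$ satisfies $[E,\fl]\subset\fl$, and $g_{t_i,s_i}$ factors as
\begin{equation}\label{factor}
g_{t_i,s_i}=c_i\psi_i,\qquad c_i\to1,\qquad \psi_i\LL=\Lambda,\qquad \psi_i\fm_i\psi_i^{-1}=\fl .
\end{equation}
\end{lemma}

The proof follows the linearization method of Dani and Margulis \cite{DM} and is given in Appendix \ref{app:linear}.

\subsection{Proof of the structure theorem}
Let $\LL$ be irreducible, and apply Lemma \ref{lem:linear} with $p=2^{K^2}$. When we use two of the sequences, we mark the objects of the second with a prime. We write $g_i=g_{t_i,s_i}$ and $g_i'=g_{t_i,s_i'}$.

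\medskip
\noindent\emph{Step 1: the algebras $\fl$ are semisimple.}
They are all isomorphic to $\fm_i$. Suppose that the radical is non-zero. Let $\WW\subset\VV$ and $W_i\subset V$ be the subspaces annihilated by the radicals of $\fl$ and $\fm_i$. By Theorem \ref{thm:ratner}, $\WW=\psi_iW_i$ is spanned by vectors of $\Lambda$ and has dimension $k$ with $0<k<K$. It is invariant under $\fl$ and under $E$.

For a $k$-dimensional subspace $W$ spanned by vectors of $\LL$, let $D_W(H)$ be the Gram determinant of $W\cap\LL$ for the form $q_H$, divided by $\delta(H)^{k/\kappa}$. By \eqref{U} and Minkowski's theorem,
\begin{equation}\label{mink}
D_W(H)\geq c_0>0\qquad\text{for all $W$ and $H$}.
\end{equation}
By \eqref{compare} and \eqref{factor}, both $D_{W_i}(e^{t_i}u_{s_i})$ and $D_{W_i}(e^{t_i}u_{s_i'})$ are bounded. Let $H_i$ be the matrix with these two rows. Since $s\neq s'$, we have $\delta(H_i)\asymp e^{4t_i}$. The inequality $\det Q\det(Q+A+B)\leq\det(Q+A)\det(Q+B)$, valid for $Q\succ0$ and $A,B\succeq0$, now gives
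$$D_{W_i}(0)\,D_{W_i}(H_i)=O\big(D_{W_i}(e^{t_i}u_{s_i})\,D_{W_i}(e^{t_i}u_{s_i'})\big)=O(1).$$
By \eqref{mink}, the sublattices $W_i\cap\LL$ have bounded covolume. There are finitely many such sublattices, so we may assume that $W_i=W$ for all $i$.

Put $Y=u_sW$ and $Y'=u_{s'}W$. The quantity $D_W(e^{t_i}u_{s_i})$ is at least a constant times $e^{2t_i(\dim Y-k/\kappa)}$, so $\dim Y\leq k/\kappa$. The same holds for $Y'$. On the other hand, apply \eqref{mink} to the matrix with rows $e^tu_s$ and $e^tu_{s'}$, and let $t\to\infty$. This shows that the map $W\to Y\times Y'$ has rank at least $2k/\kappa$. Hence it is onto, and
\begin{equation}\label{split}
\dim Y=\dim Y'=k/\kappa,\qquad Y'=u_{s'}(W\cap V_s),\qquad W=(W\cap V_s)+(W\cap V_{s'}).
\end{equation}

Since $g_iW\to\WW$, the formula for $g_i$ shows that $E\WW\supset Y$ and $(1-E)\WW\subset\pi(W\cap V_s)$. The lattices $a_t\Lambda$ lie in $\mathcal X$ for all real $t$, so the covolume of $a_t(\WW\cap\Lambda)$ is bounded below. This forces $\dim E\WW=k/\kappa$, and so both inclusions are equalities. The invariance of $\WW$ under $\fu_s$ now says that
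$$w(W\cap V_s)\subset Y\qquad\text{for all } w\in\C^n .$$
Likewise $w(W\cap V_{s'})\subset Y'$. Taking $w=u_{s'}$ and $w=\ii u_{s'}$, we see from \eqref{split} that $Y=Y'$ is a complex subspace. By \eqref{split} again, all rows of all matrices in $W$ lie in $Y$. Its complex dimension is $k/(2\kappa)<T$, which contradicts irreducibility.

\medskip
\noindent\emph{Step 2: symmetries of $V_s$.}
Let $\fl^+$ be the sum of the simple ideals of $\fl$ that do not commute with $E$. It contains $\fu_s=[E,\fu_s]$. Let $\A$ be the associative algebra generated by $\fl^+$ and $1$, and let $\B$ be its commutant in $\End(\VV)$. Both algebras are semisimple. We claim that $E\in\A$.

First, $\fl^+$ annihilates no non-zero vector. Indeed, the annihilated vectors form an $E$-invariant complement of $\fl^+\VV$, and $\fl^+\VV\supset\fu_s\VV=E\VV$. Such a vector is therefore of the form $(v,0)$. It satisfies $w\,\xi_s(v)=0$ for all $w$, so $v=0$.

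Derivations of $\fl$ are inner, so $E=h_0+\zeta$, where $h_0\in\fl^+$ is semisimple and $\zeta$ commutes with $\fl$. The element $h_0$ has a non-zero component in every simple ideal of $\fl^+\otimes\C$. The map $\zeta=E-h_0$ is semisimple too. So we can split $\VV\otimes_\R\C$ into irreducible $\fl^+$-modules $\MM$ on which $\zeta$ is scalar. On $\MM$ the element $h_0$ has at most two eigenvalues. As $\MM$ is a tensor product of modules of the simple ideals, exactly one simple ideal of $\fl^+\otimes\C$ acts non-trivially on it. Then $h_0$ has exactly two eigenvalues on $\MM$, and the larger is $1-\zeta$, with eigenspace $E\MM$. The scalar $\zeta$ thus depends only on the isomorphism class of $\MM$. Hence $\zeta\in\A$, and the claim follows.

Every $b\in\B$ therefore commutes with $E$, and we can write $b(v,y)=(b_0v,\bar by)$. Since $b$ also commutes with $\fu_s$,
$$w\,\xi_s(b_0v)=\bar b\,(w\,\xi_s(v))\qquad\text{for all } w\in\C^n,\ v\in\VV_0 .$$
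Every $y\in\C^T$ has the form $w\,\xi_s(v)$. Replacing $w$ by $\ii w$ shows that $\bar b$ is complex linear. The identity then reads $\xi_s(b_0v)=\bar b\,\xi_s(v)$. Thus $b\mapsto\bar b$ embeds $\B$ in $\End_\C(\C^T)$, we have $\bar bV_s\subset V_s$, and $\VV\cong V_s\oplus\C^T$ as $\B$-modules.

\medskip
\noindent\emph{Step 3: symmetries of $V$.}
The algebra $\fm_i$ has fewer than $p$ ideals. After passing to a subsequence, two of the $p$ sequences therefore give the same ideal $\psi_i^{-1}\fl^+\psi_i$ for all $i$. We work with these two. For $b\in\B$ set $b_i=\psi_i^{-1}b\psi_i$. Then $b_i'=\psi_i'b_i\psi_i'^{-1}$ belongs to $\B'$, and \eqref{factor} gives
\begin{equation}\label{conj}
g_ib_ig_i^{-1}=b+o(1),\qquad g_i'b_ig_i'^{-1}=b_i'+o(\norm{b_i'}).
\end{equation}
Let $X=\xi_s(v)$ and $X_i=\xi_{s_i}(v)$. Since $e^{t_i/\kappa}g_iX_i=(v,0)$, the first relation gives $e^{t_i/\kappa}g_ib_iX_i\to(b_0v,0)$, and so $b_iX_i\to\bar bX$. With $y=u_{s'}X$ it follows that
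$$e^{t_i/\kappa-t_i}g_i'X_i\to(0,y),\qquad e^{t_i/\kappa-t_i}g_i'b_iX_i\to(0,\bar by).$$
The second relation in \eqref{conj} now gives $\bar b_i'y=\bar by+o(1+\norm{b_i'})$. By \eqref{two} this holds for every $y\in\C^T$. Since $\|b_i'\|\asymp\|\bar b_i'\|$, we conclude that $\bar b_i'\to\bar b$. Each $\bar b_i'$ preserves $V_{s'}$, and hence so does $\bar b$. By \eqref{two}, $\bar b$ preserves $V$.

We now have an exact sequence of $\B$-modules $0\to V_s\to V\to\C^T\to0$. As $\B$ is semisimple, $V\cong\VV$. By Wedderburn's theorem,
$$\VV=\bigoplus_\alpha\VV_\alpha,\qquad \VV_\alpha=M_{N_\alpha\times k_\alpha}(\D_\alpha),$$
with $\A=\prod M_{N_\alpha}(\D_\alpha)$ acting on the left and $\B=\prod M_{k_\alpha}(\D_\alpha)$ on the right. The matrix units of $\B$ split $\C^T$ into complex subspaces, with $k_\alpha$ copies of a space $\C^{j_\alpha}$ for each $\alpha$. They split $V$ accordingly, with $k_\alpha$ copies of a space $S_\alpha\subset M_{n\times j_\alpha}(\C)$ of dimension $N_\alpha$ over $\D_\alpha$. Each $S_\alpha$ is $m$-transitive because $V$ is. It remains to bound the multiplicities.

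\medskip
\noindent\emph{Step 4: $k_\alpha\geq N_\alpha$.}
We need the following lemma, which is proved in Appendix \ref{app:lie}.

\begin{lemma}\label{lem:lie}
Let $\fg\subset\mathfrak{sl}(\MM)$ be a complex simple Lie algebra acting irreducibly. Let $E$ be an idempotent with $[E,\fg]\subset\fg$ and $0<\dim E\MM<\frac12\dim\MM$. If some $\nu\in\fg$ satisfies $[E,\nu]=\nu$ and $\nu\MM=E\MM$, then $\fg=\mathfrak{sl}(\MM)$.
\end{lemma}

Since $n\geq3$, Proposition \ref{prop:excess} for two receive antennas gives $\dim S_\alpha>4j_\alpha$. Hence $E\VV_\alpha$, which has dimension $2j_\alpha k_\alpha$, is less than half of $\VV_\alpha$. As $E\in\A$, the same is true of $E\MM$ in each module $\MM$ of Step 2. The element $\nu=\nu_s(0,1,0,\dots,0)$ maps $\VV$ onto $E\VV$, and so maps each $\MM$ onto $E\MM$. By Lemma \ref{lem:lie}, the simple ideal that acts on $\MM$ acts as $\mathfrak{sl}(\MM)$.

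Two of the modules on which the same ideal acts are therefore isomorphic or dual. They cannot be dual, since on both of them the larger eigenvalue of $h_0$ has multiplicity less than half the dimension. So $\fl^+\otimes\C$ is the product of the algebras $\mathfrak{sl}(\MM)$ over the isomorphism classes. This means that $\fl^+=[\A,\A]$, and so $L$ contains $\mathrm{SL}_{N_\alpha}(\D_\alpha)$ for each $\alpha$. The other ideals of $\fl$ commute with $\fl^+$, so $L$ preserves every $\VV_\alpha$.

By Lemma \ref{lem:bounded} and Theorem \ref{thm:ratner}, the orbit $L\Lambda$ is compact, so the stabilizer of $\Lambda$ is cocompact in $L$. It follows that $LZ$ is closed in $\VV$ for every $Z\in\Lambda$. Choose $Z\in\Lambda$ with a non-zero component $Z_\alpha\in\VV_\alpha$. Then every point of $LZ$ has a non-zero component in $\VV_\alpha$. If $k_\alpha<N_\alpha$, the columns of $Z_\alpha$ span a proper subspace of $\D_\alpha^{N_\alpha}$. A one-parameter subgroup of $\mathrm{SL}_{N_\alpha}(\D_\alpha)$ then contracts $Z_\alpha$ to $0$ and fixes the other components. This contradicts the closedness of $LZ$, and Theorem \ref{thm:structure} is proved. \hfill\IEEEQEDopen

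\section{Division algebra codes achieve the optimal delay}\label{sec:construction}

Theorem \ref{thm:structure} suggests repeating one inner code exactly $N$ times. We fill the $N^2$ symbols with an NVD lattice. Using an NVD code over an induced linear channel is a familiar device from relaying \cite{YB}. Here the induced channel comes from a transitive space.

For $\D=\C$ and $\D=\HH$ and every $N$, there is a lattice $\Lambda\subset M_N(\D)$ of dimension $dN^2$ with the NVD property. For $\D=\C$ this is in \cite{EKPKL}. For $\D=\HH$ one takes an order in a $\Q$-central division algebra of index $2N$ that is ramified at infinity \cite{VHO}, \cite[Section V]{VL}.

\begin{proposition}\label{prop:concat}
Let $S\subset M_{n\times j}(\C)$ be an inner code over $\D$, and suppose that the elements of norm one in $\D$ act unitarily on $\C^j$. Let $\sigma:\D^N\to S$ be an isomorphism of right $\D$-spaces, and let $\Lambda\subset M_N(\D)$ be an NVD lattice of dimension $dN^2$. Writing $Z_1,\dots,Z_N$ for the columns of $Z$, the lattice
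$$\LL=\{[\sigma(Z_1),\dots,\sigma(Z_N)] : Z\in\Lambda\}$$
is $m$-universal. It has $T=jN$, $K=dN^2$ and $K=2mT+(e/\sqrt d)\sqrt K$.
\end{proposition}
\begin{IEEEproof}
By the singular value decomposition we may take $H=\Sigma P$, with $\Sigma$ real diagonal and $P$ having orthonormal rows. The map $\phi:S\to M_{m\times j}(\C)$, $X\mapsto PX$, is onto. By compactness $\phi\phi^{\mathsf T}\succeq c_0$ for some $c_0\in(0,1]$ independent of $P$. The determinant of $q_H$ on $S$ is therefore
$$\det(1+\phi^{\mathsf T}\Sigma^2\phi)=\det(1+\Sigma\phi\phi^{\mathsf T}\Sigma)\geq c_0^{2mj}\,\delta(H)^{2j}.$$
The form $q_H\circ\sigma$ is invariant under scalars of norm one, so it is Hermitian over $\D$. Hence $q_H(\sigma z)=\norm{Gz}^2$ for some $G\in M_N(\D)$. Let $\det_\R$ denote the determinant of a real linear map of $\D^N$. For the codeword $X$ attached to $Z\neq0$, the arithmetic-geometric mean inequality and the NVD property give
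$$q_H(X)=\norm{GZ}^2\geq N\,|{\det}_\R G\,{\det}_\R Z|^{2/(dN)}\geq c\,\delta(H)^{2j/(dN)}.$$
Since $\kappa=dN/(2j)$, this is \eqref{U}. Finally $K-2mT=eN$.
\end{IEEEproof}

\begin{thm}\label{thm:sharp}
The following $m$-universal lattices exist, and none of them is full.
\begin{enumerate}
\item For $1\leq m<n$ and every integer $\ell>f/(n-m)$, a lattice with $T=2\ell(m\ell+f)$ and $K=4(m\ell+f)^2$.
\item For $(n,m)=(3,2)$ and every integer $\ell\geq2$, a lattice with $T=\ell^2(2\ell^2+1)$ and $K=2(2\ell^2+1)^2$.
\end{enumerate}
Consequently, for all $2\leq m<n$, equality holds in Theorem \ref{thm:bound} for a sequence of lattices with $\kappa\to m$.
\end{thm}
\begin{IEEEproof}
1) Let $j=2\ell$, and let $\HH$ act on each pair of columns through the Alamouti matrices. Then $X\mapsto HX$ is an $\HH$-linear map from $M_{n\times j}(\C)=\HH^{n\ell}$ to $\HH^{m\ell}$, and it is onto when $H$ has rank $m$. Let $N=m\ell+f<n\ell$, and consider $\HH$-linear maps $\sigma:\HH^N\to\HH^{n\ell}$.

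For a fixed $H$, the maps $\sigma$ for which $H\sigma$ is not onto form an algebraic set of real codimension $4(N-m\ell+1)=4(f+1)$. This set depends only on the row space of $H$, and $\dim\mathrm{Gr}=2m(n-m)<4(f+1)$. The union of these sets over all $H$ is thus a semialgebraic set of positive codimension. So almost every $\sigma$ is injective and has an $m$-transitive image. This is an inner code over $\HH$ with $e=4f$, and Proposition \ref{prop:concat} gives $K=2mT+2f\sqrt K$.

2) Let $\mathcal S_k$ be the space of complex forms of degree $k$ in $x=(x_1,x_2,x_3)$. Identify $\mathcal S_{\ell-1}\oplus\mathcal S_{\ell-2}$ with $\C^j$, where $j=\ell^2$. The triples $F=(F_1,F_2,F_3)\in\mathcal S_{\ell-2}^3$ with $\sum\partial F_a/\partial x_a=0$ form a space of complex dimension $3\binom\ell2-\binom{\ell-1}2=j-1$. For such an $F$ define $Z_F\in M_{3\times j}(\C)$ by
$$uZ_F=\Big(\det(u,x,F),\ \sum_au_a\bar F_a\Big),\qquad u\in\C^3,$$
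where the bar conjugates the coefficients.

We claim that $Z_F$ has rank $3$ if $F\neq0$. Suppose that $uZ_F=0$ for a unit vector $u$. After a simultaneous unitary change of coordinates in $u$, $x$ and $F$, we may assume $u=(0,0,1)$. Then $F_3=0$ and $x_1F_2=x_2F_1$, so $F=(x_1P,x_2P,0)$ for a form $P$. The divergence of $F$ is $(2+x_1\partial_1+x_2\partial_2)P$. This operator multiplies each monomial by a positive number, so $P=0$, as claimed.

The orthogonal complement $S$ of all the $Z_F$ is therefore $2$-transitive, of dimension $6j-2(j-1)=4j+2$. Let $J$ act as $\ii$ on $\mathcal S_{\ell-1}$ and as $-\ii$ on $\mathcal S_{\ell-2}$. It is unitary and takes $Z_F$ to $Z_{\ii F}$, so $S$ is an inner code over $\R[J]\cong\C$ with $e=2$. Proposition \ref{prop:concat} gives $K=4T+\sqrt{2K}$.
\end{IEEEproof}

For $\ell=2$ the matrices $Z_F$ form a $3\times4$ orthogonal design of rate $3/4$, as in \cite{TJC}. The exceptional constant of the $3\times2$ channel is thus first attained by the orthogonal complement of a classical code.

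\begin{exam}
In the $4\times2$ channel the bound \eqref{main} reads $T\geq8\kappa/(\kappa-2)^2$. Taking $\ell=2$ and $\ell=4$, we see that the least delay of a $2$-universal lattice is exactly $24$ for $\kappa\leq3$, and exactly $80$ for $\kappa\leq5/2$.
\end{exam}

\begin{exam}
A random $\sigma$ works in part 1) with probability one. For a closed form, let $j\geq m$ and take the matrices whose entries along each diagonal are a complex polynomial of degree less than $m$ in the row index, as in \cite{Roth}. The outermost non-zero diagonal of a non-zero matrix in $S^\perp$ has more than $m$ non-zero entries, so its rank exceeds $m$. This gives an inner code over $\C$ with $e=2m(n-m)$, and lattices with $K=2mT+\sqrt2\,m(n-m)\sqrt K$.
\end{exam}

\begin{rem}
Theorem \ref{thm:bound} concerns a fixed lattice, the non-vanishing form of the criterion, and $m\geq2$. If the loss $\rho^{-o(1)}$ of Theorem \ref{thm:TV} is allowed, or if $m=1$, the only lower bound we prove is Corollary \ref{cor:conj}.
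\end{rem}

\appendix

\subsection{Proof of Lemma \ref{lem:chern}}\label{app:chern}
Let $\varphi(x)=(1+x)^{-a}(1-x)^{-b}=\sum\varphi_kx^k$. The Schur polynomials $s_\lambda(x_1,\dots,x_m)$ with $\lambda_1\leq n-m$ form a basis of $H^*(\mathrm{Gr};\Q)$, and the others vanish there. The coefficient of $s_\lambda$ in $\prod\varphi(x_i)$ is $\det(\varphi_{\lambda_i-i+k})_{i,k\leq m}$. The $(i,k)$ entry is the coefficient of $x^{\lambda_i-i+m}$ in $x^{m-k}\varphi$. So the determinant vanishes exactly when there is a polynomial $P\neq0$ of degree less than $m$ such that $P\varphi$ contains none of the powers $x^{\lambda_i-i+m}$.

We use a standard Wronskian estimate. If $P$ and $Q$ are non-zero polynomials with $\deg P<m$, then
\begin{equation}\label{pade}
P\varphi-Q=O(x^k)\quad\Longrightarrow\quad k\leq\deg P+\deg Q+2 .
\end{equation}
Indeed, $(1-x^2)\big((P\varphi)'Q-P\varphi Q'\big)/\varphi$ is a polynomial of degree at most $\deg P+\deg Q+1$, and it vanishes to order at least $k-1$ at $0$. It is not zero, because $\deg P<a+b$ prevents $P\varphi$ from being a polynomial.

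Suppose that the coefficients of $s_\lambda$ vanish both for $\lambda=(n-m,\dots,n-m)$ and for $\lambda=(n-m,\dots,n-m,n-m-1)$. We obtain non-zero polynomials $P_1,P_2$ of degree less than $m$ with $P_i\varphi=Q_i+O(x^n)$. Here $\deg Q_1\leq n-m-1$, while $\deg Q_2\leq n-m$ and $Q_2$ has no term in $x^{n-m-1}$. Clearly $Q_1\neq0$. By \eqref{pade}, $\deg P_1=m-1$ and $\deg Q_1=n-m-1$. These two polynomials are coprime, since cancelling a common factor of degree $k\geq1$ would give $n-k\leq n-2k$ in \eqref{pade}.

Now $P_1Q_2-P_2Q_1$ is $O(x^n)$ and has degree less than $n$, so it is zero. Hence $P_1$ divides $P_2$, and $(P_2,Q_2)$ is a non-zero constant multiple of $(P_1,Q_1)$. But then $Q_2$ has a term in $x^{n-m-1}$, a contradiction. This proves the first assertion. If $a=b$, only even degrees occur in $\prod\varphi(x_i)$, and the least even integer that is at least $m(n-m)-1$ is $2f$. \hfill\IEEEQEDopen

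\subsection{Proof of Lemma \ref{lem:linear}}\label{app:linear}
Let $r$ be the least integer such that $\dim\fl(s,\Lambda)=r$ on a set of positive $\mu$-measure. Given a lattice $\Lambda$, consider the Lie algebras $\fm$ of the $r$-dimensional algebraic subgroups of the special linear group of its span that are defined over $\Q$ with respect to $\Lambda$. We represent $\fm$ by the wedge product $\omega$ of a $\Z$-basis of $\fm\cap\End(\Lambda)$, taken up to sign. Let $\mathcal P(\Lambda)$ be the set of these vectors. It lies in the lattice $\bigwedge^r\End(\Lambda)$. Linear isomorphisms $g$ act by conjugation, and $\mathcal P(g\Lambda)=g\cdot\mathcal P(\Lambda)$.

Where $\dim\fl(s,\Lambda)=r$, let $\omega(s,\Lambda)$ represent this algebra. This is a Borel function, and $\omega(s,a_t\Lambda)=a_t\cdot\omega(s,\Lambda)$. The flow $a_t$ is diagonalizable over $\R$, so its recurrent vectors are fixed. By Poincar\'e recurrence, $\omega(s,\Lambda)$ is fixed by $a_t$ almost everywhere, and then $[E,\fl]\subset\fl$. By Lusin's theorem there is a compact set $\mathcal K_0\subset\supp\mu$ of measure $\eta>0$ on which $\omega(s,\Lambda)$ is defined, continuous and fixed by $a_t$. Let $\mathcal K$ be the graph of $\omega$ over $\mathcal K_0$, and choose $C$ with $\norm\omega<C$ on $\mathcal K$.

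For $R,\varepsilon>0$ define
$$F(s,\omega)=R^{-2}\norm\omega^2+\varepsilon^{-1}\sum_w\norm{\nu_s(w)\wedge\omega}^2,$$
where $w$ runs through a real basis of $\C^n$. The sum vanishes exactly when $\fu_s\subset\fm$. For $\omega\in\mathcal P(\LL)$, the function $F_{t,\omega}(s)=F(s,g_{t,s}\cdot\omega)$ is a non-negative polynomial whose degree is bounded in terms of $K$. By the Remez inequality we can fix $R>C$, independently of $\varepsilon$, so that the following holds. On any interval where such a polynomial has supremum $1$, it is less than $C^2/R^2$ on at most a fraction $\eta/4$ of the interval.

Let $\chi(s,\Lambda)$ be the number of $\omega\in\mathcal P(\Lambda)$ with $F(s,\omega)\leq1$. This function is upper semicontinuous. By compactness it is bounded on $[0,1]\times\mathcal X$ by a constant $B$ independent of $\varepsilon$. As $\varepsilon\to0$ it decreases to the number of algebras $\fm\supset\fu_s$ with $\norm\omega\leq R$. If there are two of these, their intersection shows that $\dim\fl(s,\Lambda)<r$, which happens only on a null set. We can therefore fix $\varepsilon$ with $\int\chi\,d\mu<2$. Along the sequence defining $\mu$ we then have $\limsup\int\chi\,d\mu_\tau<2$.

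Let $\mathcal O$ be any open neighbourhood of $\mathcal K$ on which $F<C^2/R^2$, and put
$$G(t,\omega)=\{s\in[0,1]:(s,\Lambda_{t,s},g_{t,s}\cdot\omega)\in\mathcal O\}.$$
The pairs $(s,\Lambda)$ with $(s,\Lambda,\omega)\in\mathcal O$ for some $\omega\in\mathcal P(\Lambda)$ form an open set containing $\mathcal K_0$. Hence
\begin{equation}\label{mass}
\liminf\frac1\tau\int_0^\tau\sum_{\omega\in\mathcal P(\LL)}|G(t,\omega)|\,dt\geq\eta .
\end{equation}
Call $\omega$ \emph{persistent} at time $t$ if $F_{t,\omega}<1$ on all of $[0,1]$. If it is not, then $F_{t,\omega}$ has supremum $1$ on each component of $\{F_{t,\omega}<1\}$, so $|G(t,\omega)|\leq\frac\eta4|\{F_{t,\omega}<1\}|$. These terms contribute at most $\frac\eta4\int\chi\,d\mu_\tau\leq\eta/2$ to \eqref{mass}. At each time at most $B$ vectors are persistent. So there are arbitrarily large $t$ with $|G(t,\omega)|\geq\eta/(3B)$ for some $\omega$.

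This bound does not depend on $\mathcal O$. Letting $\mathcal O$ shrink to $\mathcal K$, we obtain times $t_i\to\infty$, vectors $\omega_i$ representing algebras $\fm_i$, and sets $G_i$ of measure at least $\eta/(3B)$. Choose $p$ points in each $G_i$ at mutual distances at least $\eta/(6Bp)$. Pass to a subsequence along which, for each of the $p$ choices $s_i$, the triple $(s_i,\Lambda_{t_i,s_i},g_{t_i,s_i}\cdot\omega_i)$ converges to a point $(s,\Lambda,\omega)\in\mathcal K$. Then $\Lambda_{t_i,s_i}=c_i\Lambda$ with $c_i\to1$, and $\psi_i=c_i^{-1}g_{t_i,s_i}$ maps $\LL$ onto $\Lambda$. The vectors $\psi_i\cdot\omega_i$ lie in the discrete set $\mathcal P(\Lambda)$ and tend to $\omega$. So they equal $\omega$ for large $i$, which gives \eqref{factor}. \hfill\IEEEQEDopen

\subsection{Proof of Lemma \ref{lem:lie}}\label{app:lie}
The argument is of the kind used for Lie algebras graded by a root system of type $A_2$ \cite{BM}. The relation $[E,\nu]=\nu$ gives $\nu^2=0$. By the graded form of the Jacobson--Morozov theorem there is an $\mathfrak{sl}_2$-triple $(\nu,h,\nu')$ in $\fg$ with $[E,h]=0$. Since $\nu^2=0$, the space $\MM$ is a sum of trivial and two-dimensional modules for this triple. Let $\MM_1,\MM_2,\MM_3$ be the eigenspaces of $h$ for $1,-1,0$. Then $\MM_1=\nu\MM=E\MM$, and $\nu,\nu'$ are inverse isomorphisms between $\MM_2$ and $\MM_1$. The rank assumption gives $\MM_3\neq0$.

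The pair $(E,h)$ acts on the three spaces by $(1,1)$, $(0,-1)$ and $(0,0)$. The six differences of these pairs are distinct. So $\fg$ is the sum of its block diagonal part and the spaces $\fg_{ij}=\fg\cap\Hom(\MM_j,\MM_i)$, $i\neq j$. We claim that
\begin{equation}\label{peirce}
\fg_{ij}=\fg_{ik}\,\fg_{kj}\qquad\text{for }\{i,j,k\}=\{1,2,3\},
\end{equation}
where the right side is the span of the products. These products are commutators, so they lie in $\fg_{ij}$. When $3\in\{i,j\}$, equality follows by multiplying with $\nu$ and $\nu'$. For the other two cases, let $\mathfrak p=\fg_{13}+\fg_{23}+\fg_{31}+\fg_{32}$. It is non-zero by irreducibility, and $\mathfrak p+[\mathfrak p,\mathfrak p]$ is an ideal. Hence $\fg=\mathfrak p+[\mathfrak p,\mathfrak p]$, which completes the proof of \eqref{peirce}.

From \eqref{peirce} we get
$$\fg_{ij}\fg_{ji}\fg_{ij}=\fg_{ij}\fg_{ji}\fg_{ik}\fg_{kj}=\fg_{ij}\fg_{jk}\fg_{kj}=\fg_{ik}\fg_{kj}=\fg_{ij}.$$
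A product $\fg_{i_0i_1}\cdots\fg_{i_{l-1}i_l}$ with $i_0\neq i_l$ and $l\geq2$ can be shortened by \eqref{peirce} if three consecutive indices are distinct, and by the last identity otherwise. So every such product lies in $\fg_{i_0i_l}$. The spaces $\fg_{ij}$ generate $\fg$, and so by Burnside's theorem they generate the associative algebra $\End(\MM)$. Therefore $\fg_{ij}=\Hom(\MM_j,\MM_i)$ for all $i\neq j$, and these spaces generate the Lie algebra $\mathfrak{sl}(\MM)$. \hfill\IEEEQEDopen

\begin{footnotesize}
\begin{thebibliography}{99}
\bibitem{ZT} L. Zheng and D. N. C. Tse, ``Diversity and multiplexing: a fundamental tradeoff in multiple-antenna channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 49, 2003.
\bibitem{TV} S. Tavildar and P. Viswanath, ``Approximately universal codes over slow-fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, 2006.
\bibitem{EKPKL} P. Elia, K. R. Kumar, S. A. Pawar, P. V. Kumar and H.-F. Lu, ``Explicit space-time codes achieving the diversity-multiplexing gain tradeoff,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, 2006.
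\bibitem{EJ} P. Elia and J. Jald\'en, ``Construction criteria and existence results for approximately universal linear space-time codes with reduced decoding complexity,'' in \emph{Proc. 46th Allerton Conf.}, 2008.
\bibitem{Alamouti} S. M. Alamouti, ``A simple transmit diversity technique for wireless communications,'' \emph{IEEE J. Sel. Areas Commun.}, vol. 16, 1998.
\bibitem{V13} R. Vehkalahti, ``Remarks on criteria for achieving the optimal diversity-multiplexing gain trade-off,'' arXiv:1308.3985, 2013.
\bibitem{VL} R. Vehkalahti and L. Luzzi, ``The DMT of real and quaternionic lattice codes and DMT classification of division algebra codes,'' arXiv:2102.09910, 2021.
\bibitem{VHO} R. Vehkalahti, C. Hollanti and F. Oggier, ``Fast-decodable asymmetric space-time codes from division algebras,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012.
\bibitem{KO} W. Kim and H. Oh, ``Determinant values on lattices,'' arXiv:2607.18038, 2026.
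\bibitem{Shah09} N. A. Shah, ``Equidistribution of expanding translates of curves and Dirichlet's theorem on Diophantine approximation,'' \emph{Invent. Math.}, vol. 177, 2009.
\bibitem{Yang} P. Yang, ``Equidistribution of expanding translates of curves and Diophantine approximation on matrices,'' \emph{Invent. Math.}, vol. 220, 2020.
\bibitem{OE} O. Ordentlich and U. Erez, ``Precoded integer-forcing universally achieves the MIMO capacity to within a constant gap,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, 2015.
\bibitem{DMR} K. R. Davidson, L. W. Marcoux and H. Radjavi, ``Transitive spaces of operators,'' arXiv:0706.2449, 2007.
\bibitem{Westwick} R. Westwick, ``Spaces of matrices of fixed rank,'' \emph{Linear and Multilinear Algebra}, vol. 20, 1987.
\bibitem{Ratner} M. Ratner, ``Raghunathan's topological conjecture and distributions of unipotent flows,'' \emph{Duke Math. J.}, vol. 63, 1991.
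\bibitem{Shah91} N. A. Shah, ``Uniformly distributed orbits of certain flows on homogeneous spaces,'' \emph{Math. Ann.}, vol. 289, 1991.
\bibitem{DM} S. G. Dani and G. A. Margulis, ``Limit distributions of orbits of unipotent flows and values of quadratic forms,'' \emph{Adv. Soviet Math.}, vol. 16, 1993.
\bibitem{YB} S. Yang and J.-C. Belfiore, ``Optimal space-time codes for the MIMO amplify-and-forward cooperative channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 53, 2007.
\bibitem{TJC} V. Tarokh, H. Jafarkhani and A. R. Calderbank, ``Space-time block codes from orthogonal designs,'' \emph{IEEE Trans. Inf. Theory}, vol. 45, 1999.
\bibitem{Roth} R. M. Roth, ``Maximum-rank array codes and their application to crisscross error correction,'' \emph{IEEE Trans. Inf. Theory}, vol. 37, 1991.
\bibitem{BM} S. Berman and R. V. Moody, ``Lie algebras graded by finite root systems and the intersection matrix algebras of Slodowy,'' \emph{Invent. Math.}, vol. 108, 1992.
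\end{thebibliography}
\end{footnotesize}

\end{document}
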